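\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{subsection}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Double constructions via triangular matrices]{Double constructions of Frobenius algebras and Connes cocycles via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of Bai's theorem that double constructions of Frobenius algebras and of Connes cocycles are equivalent to matched pairs and to bialgebras, namely antisymmetric infinitesimal bialgebras and dendriform D-bialgebras. An element of $A$ multiplies $A\oplus A^*$ by triangular $2\times2$ block matrices whose corners are its coproducts. Multiplying these matrices gives the bialgebra axioms, and taking their adjoints gives the dendriform structure. Conjugating them gives the coboundary bialgebras attached to the associative Yang-Baxter equation, the $D$-equation and $\mathcal O$-operators.
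\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our algebras need not have a unit. We are concerned with two ways in which a bilinear form can be compatible with a product.

\begin{defn}
Let $*$ be a bilinear product and $\omega$ a bilinear form on a vector space $D$. We call $\omega$ \emph{invariant} if
\begin{equation}
\omega(u*v,w)=\omega(u,v*w),\quad\forall\,u,v,w\in D,
\end{equation}
and a \emph{Connes cocycle} if it is antisymmetric and
\begin{equation}
\omega(u*v,w)+\omega(v*w,u)+\omega(w*u,v)=0,\quad\forall\,u,v,w\in D.
\end{equation}
\end{defn}

\begin{defn}
Given a vector space $A$ and a sign $\ep=\pm1$, equip $A\oplus A^*$ with the form
\begin{equation}\label{form}
\omega(x+a,y+b)=\la a,y\ra+\ep\la x,b\ra,\quad\forall\,x,y\in A,\ a,b\in A^*.
\end{equation}
A \emph{double construction} is an associative product on $A\oplus A^*$ for which $A$ and $A^*$ are subalgebras and $\omega$ is invariant (when $\ep=1$) or a Connes cocycle (when $\ep=-1$). It is called a double construction \emph{of Frobenius algebra} in the first case and \emph{of Connes cocycle} in the second.
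\end{defn}

\subsection{Frobenius algebras}

Double constructions of Frobenius algebras are the associative counterpart of Manin triples (\cite{CP}). By work of Zhelyabin (\cite{Z}) and Aguiar (\cite{A}), they are described by a coassociative coproduct on $A$ subject to two identities. Bai named this structure an antisymmetric infinitesimal bialgebra and added matched pairs as a third description (\cite[Corollary 2.2.6]{Bai}).

The most economical earlier argument we know for this case rests on the cyclic symmetry of the associator. It is the analogue of the usual argument for Manin triples. The same symmetry underlies the necklace formalism of \cite{KTV} (see \cite{Q} for its relation to these bialgebras) and Ward's extension of Manin triples to cyclic operads (\cite[Section 9]{W}).

\subsection{Connes cocycles and dendriform algebras}

A nondegenerate Connes cocycle splits an associative product into two products, which form a dendriform algebra in the sense of Loday (\cite{Lo}). This is closely related to Chapoton's anticyclic structure on the dendriform operad (\cite{Cha}). Bai proved that four structures are equivalent: double constructions of Connes cocycles, certain matched pairs of associative algebras, certain matched pairs of dendriform algebras, and dendriform D-bialgebras (\cite[Theorem 4.2.4]{Bai}).

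These two results of \cite{Bai} together form the theorem that we reprove. There they are treated separately. Each reaches the bialgebra axioms by comparing structure constants, and the second is prepared by a study of bimodules, dual bimodules and matched pairs of dendriform algebras.

Later work places them in larger settings. Hou (\cite{H}) relates the two kinds of bialgebras by tensoring with a graded perm algebra. Liu, Bai and Guo (\cite{LBG}) unify the Lie analogues by means of a Lie algebra with a representation on its own underlying space. Zheng, Qiu and Zhang (\cite{ZQZ}) prove an equivalence of the same shape for NS-algebras, which amount to associative algebras with a bimodule structure on their own underlying space. Our Definition \ref{type} shares the viewpoint of the last two papers, but we do not need the representation theory that they develop first.

\subsection{Triangular matrices}

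Among any three elements of $A\cup A^*$, two lie in the same summand. So $A\oplus A^*$ is associative exactly when it is a bimodule over each summand. An element of $A$ acts on it by triangular block matrices with the coproducts in the corner, and \emph{the corners of the three bimodule identities are the bialgebra axioms}. The dendriform products on $A\oplus A^*$ are given by the adjoints of the same matrices, so they require no further verification of axioms. One argument thus covers both signs and all the equivalences, without a choice of basis.

The ingredients are classical. A triangular representation has a $1$-cocycle in its corner, and it is a familiar fact of Poisson-Lie theory that a Lie bialgebra acts on its double in this way. We use the cyclic symmetry of subsection 1.1 once, to see that for $\ep=1$ half of the axioms are redundant. The change of complement in Section 4 is Drinfeld's twisting, studied for associative algebras by Uchino (\cite{U}). What we contribute is the proof assembled from them; the theorem is due to the authors named above.

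Section 2 contains the definitions and one lemma on adjoints. The main theorem, Theorem \ref{main}, is proved in Section 3. Section 4, which is not needed for that proof, derives Bai's constructions from Yang-Baxter type equations and $\mathcal O$-operators. Section 5 compares the two signs. No result is quoted from the literature in any proof.

All spaces are finite-dimensional over an arbitrary field. In characteristic $2$, the sign $\ep$ is kept as a label distinguishing the two cases. Numbers of statements and equations in \cite{Bai} refer to the arXiv text.

\section{Dendriform algebras, bilinear forms and matched pairs}

\subsection{Associative and dendriform algebras}

For a product $\bullet$ put $L_\bullet(x)y=x\bullet y=R_\bullet(y)x$. The subscript is omitted for the product $*$. The transpose of a linear map $f$ is $f^*$, and $L^*_\bullet(x)$ means $L_\bullet(x)^*$, and so on.

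Let $*$ be a product on $A$. The \emph{bimodule identities} for linear maps $l,\rho:A\to\mathrm{End}(V)$ are
\begin{equation}\label{bim}
l(x*y)=l(x)l(y),\quad \rho(x*y)=\rho(y)\rho(x),\quad l(x)\rho(y)=\rho(y)l(x).
\end{equation}
Transposition shows that $(l,\rho)$ satisfies them if and only if $(\rho^*,l^*)$ does. For $(L,R)$, each of them is the associative law. For two further products $\succ,\prec$ on $A$, the identities for $(L_\succ,R_\prec)$ are, up to order,
\begin{equation}\label{dend}
\begin{gathered}
(x\prec y)\prec z=x\prec(y*z),\qquad (x\succ y)\prec z=x\succ(y\prec z),\\
(x*y)\succ z=x\succ(y\succ z).
\end{gathered}
\end{equation}

\begin{defn}\label{type}
An \emph{algebra of type $\ep$} is a space with three products $*,\succ,\prec$ which satisfy \eqref{dend} and the \emph{splitting rule}
\begin{equation}\label{split}
x\succ y=x\prec y=x*y\ \ (\ep=1),\qquad x\succ y+x\prec y=x*y\ \ (\ep=-1).
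\end{equation}
\end{defn}

Type $1$ means an associative algebra, and type $-1$ is Loday's definition of a \emph{dendriform algebra}. In the latter case too $*$ is associative, as one sees by adding the three equations \eqref{dend}.

\subsection{Products induced by a bilinear form}

Let $\omega$ be a nondegenerate form on $D$ with $\omega(v,u)=\ep\,\omega(u,v)$. Define the adjoint of an operator $M$ by $\omega(M^\dagger u,v)=\omega(u,Mv)$. Any product $*$ on $D$, associative or not, has two \emph{induced products}, defined by $L_\succ(u)=R(u)^\dagger$ and $R_\prec(u)=L(u)^\dagger$. Explicitly,
\begin{equation}\label{ind}
\omega(u\succ v,w)=\omega(v,w*u),\qquad \omega(u\prec v,w)=\omega(u,v*w).
\end{equation}

\begin{lemma}[cf. {\cite[Theorem 4.1.1]{Bai}}]\label{adj}
The induced products satisfy

{\rm(1)} the equations \eqref{dend} if and only if $*$ is associative;

{\rm(2)} the splitting rule if and only if $\omega$ is invariant $(\ep=1)$ or a Connes cocycle $(\ep=-1)$.
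\end{lemma}

\begin{proof}
(1) Taking adjoints is a linear bijection that reverses composition. So \eqref{bim} holds for $(R^\dagger,L^\dagger)$ if and only if it holds for $(L,R)$.

(2) Let $\ep=1$. By \eqref{ind}, $\prec$ equals $*$ exactly when $\omega$ is invariant. Then $\succ$ equals $*$ too, since $\omega(v,w*u)=\omega(w*u,v)=\omega(w,u*v)=\omega(u*v,w)$. For $\ep=-1$, \eqref{ind} gives
\[
\omega(u*v-u\succ v-u\prec v,\,w)=\omega(u*v,w)+\omega(w*u,v)+\omega(v*w,u).\qedhere
\]
\end{proof}

\subsection{Matched pairs}

To extend a product $\bullet$ given on $A$ and on $B$ to $A\oplus B$ is to choose linear actions $l_\bullet,\rho_\bullet$ of each space on the other and to put
\[
x\bullet a=\rho_\bullet(a)x+l_\bullet(x)a,\qquad a\bullet x=l_\bullet(a)x+\rho_\bullet(x)a,\qquad x\in A,\ a\in B.
\]

\begin{defn}
Let $A,B$ be associative (respectively, dendriform) algebras. Actions $(l,\rho)$ (respectively, $(l_\succ,\rho_\succ,l_\prec,\rho_\prec)$) of each on the other form a \emph{matched pair} if they make $A\oplus B$ an associative (respectively, dendriform) algebra.
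\end{defn}

\begin{remark}
Definitions 2.1.5 and 3.2.5 of \cite{Bai} are this definition written in components. Evaluate the axioms on $x\in A$ and $a,b\in B$. The $A$-components say that $A$ is a bimodule over $B$. The $B$-components of the associative law on $(x,a,b)$, $(a,b,x)$, $(a,x,b)$ are \cite[(2.1.4), (2.1.5), (2.1.8)]{Bai}. Those of the three laws \eqref{dend}, each on $(a,b,x)$, $(a,x,b)$, $(x,a,b)$, are \cite[(3.2.7)--(3.2.15)]{Bai} in order. Exchanging $A$ and $B$ gives the remaining conditions. We never use these lists.
\end{remark}

\section{Double constructions and bialgebras}

\subsection{The multiplication matrices}

Let $A$ and $A^*$ be algebras of type $\ep$, and let $D=A\oplus A^*$ carry the form \eqref{form}. From now on $x,y\in A$ and $a,b\in A^*$. Extend the three products to $D$ by
\begin{equation}\label{prod}
\begin{aligned}
x*a&=L_\succ^*(a)x+R_\prec^*(x)a,& a*x&=L_\succ^*(x)a+R_\prec^*(a)x,\\
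x\succ a&=\ep L_\prec^*(a)x+R^*(x)a,& a\succ x&=\ep L_\prec^*(x)a+R^*(a)x,\\
x\prec a&=L^*(a)x+\ep R_\succ^*(x)a,& a\prec x&=L^*(x)a+\ep R_\succ^*(a)x.
\end{aligned}
\end{equation}
Exchanging $A$ and $A^*$ preserves these formulas and replaces $\omega$ by $\ep\omega$, which changes no adjoint. We refer to this as \emph{symmetry}.

Identify $t\in A\otimes A$ with the map $t:A^*\to A$ given by $\la t(b),a\ra=\la t,a\otimes b\ra$. If $\sigma$ is the flip of $A\otimes A$ and $f,g\in\mathrm{End}(A)$, then
\begin{equation}\label{dict}
\sigma(t)=t^*,\qquad (f\otimes g)t=f\,t\,g^*.
\end{equation}
Let $\Delta_\succ,\Delta_\prec:A\to A\otimes A$ be dual to the products of $A^*$, that is, $\la\Delta_\bullet(x),a\otimes b\ra=\la x,a\bullet b\ra$. Then $R_\bullet^*(a)x=\Delta_\bullet(x)a$ and $L_\bullet^*(a)x=\Delta_\bullet(x)^*a$. Using bold letters for multiplication operators on $D$, we can therefore rewrite \eqref{prod} in block form:
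\begin{align}
\bL(x)&=\begin{pmatrix}L(x)&\Delta_\succ(x)^*\\0&R_\prec(x)^*\end{pmatrix},&
\bR(x)&=\begin{pmatrix}R(x)&\Delta_\prec(x)\\0&L_\succ(x)^*\end{pmatrix},\label{mat}\\
\bR_\prec(x)&=\begin{pmatrix}R_\prec(x)&\ep\Delta_\succ(x)\\0&L(x)^*\end{pmatrix},&
\bL_\succ(x)&=\begin{pmatrix}L_\succ(x)&\ep\Delta_\prec(x)^*\\0&R(x)^*\end{pmatrix}.\label{mat2}
\end{align}
Directly from \eqref{form}, the adjoint of a triangular matrix is
\begin{equation}\label{dagger}
\begin{pmatrix}P&Q\\0&S\end{pmatrix}^{\dagger}=\begin{pmatrix}S^*&\ep Q^*\\0&P^*\end{pmatrix}.
\end{equation}

\begin{lemma}\label{forced}
{\rm(1)} The products $\succ,\prec$ of \eqref{prod} are those induced by $*$, and they satisfy the splitting rule.

{\rm(2)} In any double construction, $A$ and $A^*$ are closed under the induced products and are algebras of type $\ep$. The product of the double construction is the product $*$ built from these two algebras by \eqref{prod}.
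\end{lemma}

\begin{proof}
(1) By \eqref{dagger}, each matrix in \eqref{mat2} is the adjoint of the one above it. By symmetry, the same relations hold for elements of $A^*$. The three rows of \eqref{prod} coincide if $\ep=1$, and the last two add up to the first if $\ep=-1$.

(2) The operators $\bL(x),\bR(x)$ of a double construction preserve $A$, so they are triangular. By \eqref{dagger}, so are their adjoints $\bR_\prec(x),\bL_\succ(x)$. Thus $A$ is closed under $\succ,\prec$, and it is of type $\ep$ because $D$ is (Lemma \ref{adj}). By \eqref{dagger} again, the lower right blocks of $\bL(x),\bR(x)$ are $R_\prec(x)^*,L_\succ(x)^*$. So the $A^*$-components of $x*a$ and $a*x$ are as in \eqref{prod}. Symmetry gives the assertions about $A^*$ and the $A$-components.
\end{proof}

\subsection{Antisymmetric infinitesimal bialgebras and dendriform D-bialgebras}

\begin{defn}[{\cite[Definitions 2.2.5 and 4.2.2]{Bai}}]
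Let $A$ and $A^*$ be algebras of type $\ep$. Consider the following equations, for all $x,y\in A$:
\begin{gather}
\Delta_\succ(x*y)=(\id\otimes L(x))\Delta_\succ(y)+(R_\prec(y)\otimes\id)\Delta_\succ(x),\label{c1}\\
\Delta_\prec(x*y)=(\id\otimes L_\succ(x))\Delta_\prec(y)+(R(y)\otimes\id)\Delta_\prec(x),\label{c2}\\
\begin{split}
&(L(x)\otimes\id-\id\otimes R_\prec(x))\Delta_\prec(y)\\
&\qquad+\sigma\big[(L_\succ(y)\otimes\id-\id\otimes R(y))\Delta_\succ(x)\big]=0.
\end{split}\label{c3}
\end{gather}
For $\ep=1$, the pair $(A,A^*)$ is an \emph{antisymmetric infinitesimal bialgebra} if they hold (the first two then coincide). For $\ep=-1$, it is a \emph{dendriform D-bialgebra} if they hold and also hold with $A$ and $A^*$ exchanged. In either case we speak of a \emph{bialgebra of type $\ep$}.
\end{defn}

\begin{prop}\label{key}
The product $*$ of \eqref{prod} is associative on all triples with at least two entries in $A$ if and only if \eqref{c1}--\eqref{c3} hold.
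\end{prop}

\begin{proof}
Associativity on $(x,y,u)$, $(u,x,y)$ and $(x,u,y)$, for all $u\in D$, means
\[
\bL(x*y)=\bL(x)\bL(y),\quad \bR(x*y)=\bR(y)\bR(x),\quad \bL(x)\bR(y)=\bR(y)\bL(x).
\]
Insert \eqref{mat}. The diagonal blocks agree, because $(L,R)$ and $(R_\prec^*,L_\succ^*)$ satisfy \eqref{bim}. The upper right corners give
\begin{gather*}
\Delta_\succ(x*y)^*=L(x)\Delta_\succ(y)^*+\Delta_\succ(x)^*R_\prec(y)^*,\\
\Delta_\prec(x*y)=R(y)\Delta_\prec(x)+\Delta_\prec(y)L_\succ(x)^*,\\
L(x)\Delta_\prec(y)+\Delta_\succ(x)^*L_\succ(y)^*=R(y)\Delta_\succ(x)^*+\Delta_\prec(y)R_\prec(x)^*.
\end{gather*}
By \eqref{dict}, these are the transpose of \eqref{c1}, then \eqref{c2}, then \eqref{c3}.
\end{proof}

\begin{theorem}[{\cite[Corollary 2.2.6 and Theorem 4.2.4]{Bai}}]\label{main}
For algebras $A$ and $A^*$ of type $\ep$, the following are equivalent.

{\rm(1)} Some double construction on $A\oplus A^*$, together with its induced products, restricts to the given structures on $A$ and $A^*$.

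{\rm(2)} The product $*$ of \eqref{prod} is associative. That is, the actions $(R_\prec^*,L_\succ^*)$ of $A$ and $A^*$ on each other form a matched pair of associative algebras.

{\rm(3)} The products \eqref{prod} make $A\oplus A^*$ an algebra of type $\ep$. For $\ep=-1$, this says that the actions $(R^*,-L_\prec^*,-R_\succ^*,L^*)$ of $A$ and $A^*$ on each other form a matched pair of dendriform algebras.

{\rm(4)} $(A,A^*)$ is an antisymmetric infinitesimal bialgebra $(\ep=1)$ or a dendriform D-bialgebra $(\ep=-1)$.

\noindent Moreover, every double construction is obtained by \eqref{prod} from exactly one such bialgebra.
\end{theorem}

\begin{proof}
Lemma \ref{forced}(2) gives (1)$\Rightarrow$(2), and also the last assertion once the equivalences are known. Lemmas \ref{forced}(1) and \ref{adj} give (2)$\Rightarrow$(1) and (2)$\Leftrightarrow$(3).

Any triple in $A\cup A^*$ has two entries in the same summand. By Proposition \ref{key} and symmetry, (2) is therefore equivalent to \eqref{c1}--\eqref{c3} for both $(A,A^*)$ and $(A^*,A)$. This proves (2)$\Leftrightarrow$(4) for $\ep=-1$, and (2)$\Rightarrow$(4) for $\ep=1$.

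Finally, let $\ep=1$ and assume (4). The symmetric form $\omega$ is invariant by Lemmas \ref{forced}(1) and \ref{adj}(2). Hence
\[
F(u,v,w,z):=\omega\big((u*v)*w-u*(v*w),z\big)=\omega(u*v,w*z)-\omega(v*w,z*u),
\]
so rotating the arguments of $F$ only changes its sign. Take four elements of $A\cup A^*$. If at least two lie in $A$, rotate two of them into the first three places; then $F=0$ by Proposition \ref{key}. Otherwise, rotate so that the first three lie in $A^*$; then $F=0$ because $A^*$ is associative. As $\omega$ is nondegenerate, (2) follows.
\end{proof}

\begin{remark}
For $\ep=1$ the induced products equal $*$, so (1) only prescribes the associative products of $A$ and $A^*$. For $\ep=-1$, two points of the text of \cite{Bai} need care. First, its condition (1) mentions only the associative products, and must be read as above. Second, its equations (4.2.1) and (4.2.3) are printed with $L_\prec$ where \eqref{c2} has $L_\succ$, although the proof given there and its Table 1 use $L_\succ$. The next example shows that both readings are forced.
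\end{remark}

\begin{exam}
Let $A$ and $A^*$ have dual bases $\{e\}$ and $\{f\}$, with $e*e=e$ and $f*f=f$. Give $A^*$ the dendriform structure in which $\succ$ is zero.

If $\succ$ is zero on $A$ as well, then \eqref{prod} gives $e*f=f$ and $f*e=e$. This product is associative. However, \eqref{c2} with $L_\prec$ in place of $L_\succ$ would read $e\otimes e=2\,e\otimes e$.

If instead $\prec$ is zero on $A$, then $e*f=0$ and $f*e=e+f$, so $(e*f)*e=0\ne e=e*(f*e)$. Thus (2) fails, although the associative algebras $A$ and $A^*$ are the same as before.
\end{exam}

\section{Coboundary bialgebras and $\mathcal O$-operators}

\subsection{The associative Yang-Baxter equation and the $D$-equation}

\begin{defn}
Let $(l,\rho)$ be a bimodule structure on $V$ over an associative algebra $(A,*)$. An \emph{$\mathcal O$-operator} for $(l,\rho)$ is a linear map $T:V\to A$ with
\[
Tu*Tv=T\big(l(Tu)v+\rho(Tv)u\big),\quad\forall\,u,v\in V.
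\]
\end{defn}

For $A$ of type $\ep$ and $r=\sum_i x_i\otimes y_i\in A\otimes A$, put
\[
E(r)=\sum_{i,j}\big((x_i*x_j)\otimes y_i\otimes y_j+\ep\,x_i\otimes x_j\otimes(y_i\prec y_j)-x_j\otimes(x_i\succ y_j)\otimes y_i\big),
\]
usually written $r_{12}*r_{13}+\ep\,r_{13}\prec r_{23}-r_{23}\succ r_{12}$. The equation $E(r)=0$ is the \emph{associative Yang-Baxter equation} for $\ep=1$ and the \emph{$D$-equation} for $\ep=-1$. If $r^*=-\ep r$, then $C(a,b,c):=\la E(r),c\otimes a\otimes b\ra$ is given by
\begin{equation}\label{cubic}
C(a,b,c)=\la ra*rb,c\ra+\ep\la rc\prec ra,b\ra+\ep\la rb\succ rc,a\ra.
\end{equation}

\begin{theorem}\label{cob}
Let $A$ be of type $\ep$ and $r^*=-\ep r$. Then $E(r)=0$ if and only if $r:A^*\to A$ is an $\mathcal O$-operator for $(R_\prec^*,L_\succ^*)$. In that case
\begin{equation}\label{cobd}
\begin{aligned}
\Delta_\succ(x)&=\ep\,(\id\otimes L(x)-R_\prec(x)\otimes\id)r,\\
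\Delta_\prec(x)&=(\id\otimes L_\succ(x)-R(x)\otimes\id)r
\end{aligned}
\end{equation}
make $(A,A^*)$ a bialgebra of type $\ep$, and hence give a double construction.
\end{theorem}

\begin{proof}
Transposing in the last two terms of \eqref{cubic} gives
\[
C(a,b,c)=\big\la ra*rb-r\big(R_\prec^*(ra)b+L_\succ^*(rb)a\big),c\big\ra,
\]
which is the first claim.

With zero products on $A^*$, the pair $(A,A^*)$ is trivially a bialgebra. Let $D_0$ be its double construction, whose matrices \eqref{mat} are diagonal. The map $g=\left(\begin{smallmatrix}1&-r\\0&1\end{smallmatrix}\right)$ fixes $A$ pointwise, and it preserves $\omega$ because $g^\dagger=g^{-1}$ by \eqref{dagger}. In $D_0$ we have
\[
(a-ra)*(b-rb)=ra*rb-R_\prec^*(ra)b-L_\succ^*(rb)a,
\]
so $g(A^*)$ is a subalgebra when $r$ is an $\mathcal O$-operator. Then $(u,v)\mapsto g^{-1}(gu*gv)$ is again a double construction. Its matrices $g^{-1}\bL(x)g$ and $g^{-1}\bR(x)g$ have the same diagonal blocks as before, and have corners
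\[
\Delta_\succ(x)^*=rR_\prec(x)^*-L(x)r,\qquad \Delta_\prec(x)=rL_\succ(x)^*-R(x)r.
\]
By \eqref{dict} this is \eqref{cobd}, and Theorem \ref{main} applies.
\end{proof}

\subsection{Solutions from $\mathcal O$-operators}

Let $A$ be of type $\ep$, and let $(l,\rho)$ be a bimodule structure on $V$ over $(A,*)$. Extend the products to $\hat A=A\oplus V^*$ by
\[
x*\xi=x\succ\xi=\rho^*(x)\xi,\qquad \xi*x=\xi\prec x=l^*(x)\xi,\qquad \xi\in V^*.
\]
Products of two elements of $V^*$ are zero, and $x\prec\xi$, $\xi\succ x$ are fixed by the splitting rule. Then $\hat A$ is of type $\ep$, since each instance of \eqref{dend} involving $V^*$ reads $0=0$ or is a bimodule identity for $(\rho^*,l^*)$. We view a linear map $T:V\to A$ as an element of $A\otimes V^*\subset\hat A\otimes\hat A$.

\begin{theorem}\label{oop}
Let $r=T-\ep\sigma(T)$. For $\ep=1$, $E(r)=0$ in $\hat A$ if and only if $T$ is an $\mathcal O$-operator. For $\ep=-1$, $E(r)=0$ in $\hat A$ if and only if
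\begin{equation}\label{Tdend}
Tu\succ Tv=T(l(Tu)v),\qquad Tu\prec Tv=T(\rho(Tv)u),\quad\forall\,u,v\in V.
\end{equation}
\end{theorem}

\begin{proof}
We have $rv=Tv$ for $v\in V$ and $ra=-\ep T^*a$ for $a\in A^*$. So on arguments from $A^*\cup V$, \eqref{cubic} vanishes unless exactly one of them lies in $A^*$. Now
\[
C(u,v,a)=\la Tu*Tv-T(l(Tu)v)-T(\rho(Tv)u),a\ra.
\]
For $\ep=1$ this suffices, because $C$ is then invariant under rotation. For $\ep=-1$ the two other cases are
\begin{align*}
C(a,u,v)&=\la T(l(Tu)v)-Tu\succ Tv,a\ra,\\
C(v,a,u)&=\la T(\rho(Tv)u)-Tu\prec Tv,a\ra,
\end{align*}
and their sum is $-C(u,v,a)$.
\end{proof}

\begin{coro}\label{sym}
Let $T:V\to A$ be an $\mathcal O$-operator on an associative algebra $A$. Then \eqref{Tdend} defines a dendriform structure on the subalgebra $T(V)$, and $T+\sigma(T)$ is a symmetric solution of the $D$-equation in $T(V)\oplus V^*$.
\end{coro}

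\begin{proof}
The right sides of \eqref{Tdend} add up to $Tu*Tv$. If $Tu$ or $Tv$ is zero, one of them visibly vanishes, and hence so does the other. Thus $\succ,\prec$ are well defined and split $*$. For $x\in T(V)$, the map $T$ intertwines $l(x),\rho(x)$ with $L_\succ(x),R_\prec(x)$, so the latter satisfy \eqref{bim}. Apply Theorem \ref{oop} to $T(V)$.
\end{proof}

\section{Comparison between the two signs}

Bai's Table 1 records an analogy between the two theories, in which symmetry and antisymmetry trade places. For the items below, this exchange is the passage from $\ep$ to $-\ep$ within a single proof. The last three rows list the statements of \cite{Bai} that we have recovered.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
 & $\ep=1$ & $\ep=-1$\\\hline
Algebra & associative & dendriform\\\hline
Form $\omega$ & symmetric, invariant & Connes cocycle\\\hline
Bialgebra & antisymmetric infinitesimal & dendriform D-bialgebra\\\hline
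$E(r)=0$ & associative Yang-Baxter equation & $D$-equation\\\hline
$r=T-\ep\sigma(T)$ & antisymmetric & symmetric\\\hline
Theorem \ref{main} & 2.2.6 & 4.2.4\\\hline
Theorem \ref{cob} & 2.4.1, 2.4.7 & 4.4.4, 4.4.11\\\hline
Subsection 4.2 & 2.5.5 (from \cite{BGN}) & 4.4.13\\\hline
\end{tabular}
\end{center}

\end{document}
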